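\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{ThmIntro}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Constr}[Thm]{Construction}
\newtheorem{NotIntro}[ThmIntro]{Notation}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\y}{{\bf y}}
\newcommand{\T}{{\bf T}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Abhyankar--Moh semigroup theorem in positive characteristic]
{The exact range of the Abhyankar--Moh semigroup theorem in positive characteristic}
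\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an affine plane curve with one place at infinity, in characteristic $p>0$, whose equation has degrees $n$ and $m$ in the two variables. By a theorem of Abhyankar and Moh, its semigroup at infinity is a complete intersection if $p$ does not divide $\gcd(n,m)$. We determine all pairs $(n,m)$ for which this conclusion holds. We also show that, for each $p$, the generators, relations and syzygies of any numerical semigroup occur among those of the semigroup of such a curve, and that the number of generators can grow linearly with the degree. All our examples can be taken nonsingular.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let $C=\{f=0\}\subset \IA^2_K$ be an irreducible curve with coordinate ring $A=K[x,y]/\langle f\rangle$. One says that $C$ has \emph{one place at infinity} if exactly one place of its function field has no center on $C$. If $\delta$ denotes the pole order at this place, then
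$$
\Gamma(C):=\{\,\delta(h)\mid h\in A,\ h\neq 0\,\}
$$
is the \emph{semigroup at infinity} of $C$. For nonsingular $C$ it is the Weierstrass semigroup of the place. We leave aside the lines parallel to the axes and call
$$
(n,m):=(\delta(x),\delta(y))=(\deg_y f,\deg_x f)
$$
the \emph{type} of $C$. After exchanging the variables we may assume $n\le m$, and then $m$ is the degree of $C$.

Abhyankar and Moh proved that, if $p$ does not divide $\gcd(n,m)$, then $\Gamma(C)$ is generated by the pole orders of the coordinates and of the approximate roots of $f$, see \cite{AM1}, \cite{Ab} and \cite{Pi}. The semigroup is then \emph{free} (or telescopic). In particular it is a complete intersection, and it has at most $1+\log_2 m$ minimal generators. This theory underlies the epimorphism theorem \cite{AM2} and the classification of semigroups at infinity in characteristic zero \cite{SS}. It is also used to compute Weierstrass semigroups in coding theory \cite{CF}.

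Much less is known when $p$ divides both $n$ and $m$. Ganong \cite{Ga} studied the pencil $f-\lambda$ without any assumption on $p$, and $\Gamma(C)$ is always symmetric (cf.~\cite{Sa}). But the later versions of the semigroup theorem in \cite{CF} and \cite{GM} keep the hypothesis on $p$. The usual example which explains why is the curve $y^8+y=x^{10}+x^3$ in characteristic two, see \cite{CF}. Its semigroup $\langle 8,10,12,13\rangle$ does not have the shape predicted by Abhyankar and Moh, although it is still free. A more complicated sporadic example in characteristic three can be extracted from the computation of Eid and Duursma \cite{ED} on the smallest Ree curve (Remark \ref{Rk:Ree}).

This leaves the problem of deciding what survives of the structure theorem when its hypothesis is dropped. For which types is $\Gamma(C)$ necessarily free, or a complete intersection? In the other cases, is there a constraint on its relations, or a sublinear bound on its number of generators? We answer these questions for every $p$. Our main result is the following.

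\begin{ThmIntro}
\label{Thm:A}
Let $1\le n\le m$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every curve of type $(n,m)$ with one place at infinity has a free semigroup.
\item[(b)] Every curve of type $(n,m)$ with one place at infinity has a complete intersection semigroup.
\item[(c)] Either $p\nmid\gcd(n,m)$, or one of the following holds:
\begin{itemize}
\item $n=p$, or $n=m=2p$;
\item $p=2$, and $n=4$ or $(n,m)=(6,6)$;
\item $p=3$, and $(n,m)\in\{(6,9),(6,12),(9,9)\}$.
\end{itemize}
\end{enumerate}
If {\rm (c)} fails, then {\rm (b)} fails for a nonsingular curve.
\end{ThmIntro}

Thus a curve of degree $d$ whose semigroup is not a complete intersection exists if and only if $p\mid d$, $d\ge 3p$ and $d\notin\{6,9\}$.

Let us describe the construction behind this theorem. We start from a curve $w=0$ of type $(n/p,m/p)$ with a free semigroup $S$. We regard $w$ as an additional coordinate, and we give it a weight $c$ which is a \emph{gap} of $S$. No monomial in the other coordinates has weight $c$. For a suitable gap, however, there is a monomial $M_{pc}$ of weight $pc$, and we consider
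$$
w^p=M_{pc}+\text{terms of smaller weight}.
$$
In characteristic zero this curve would have $p$ places at infinity. In characteristic $p$ it has only one, and its semigroup is given by a closed formula (Proposition \ref{Prop:formula}).

Our second result shows that the relations of $\Gamma(C)$ can be arbitrarily complicated. It does not depend on the first one.

\begin{ThmIntro}
\label{Thm:B}
Let $S$ be any numerical semigroup and let $N\in\IZ_+$. There exist a nonsingular plane curve $C$ with one place at infinity and an integer $E\ge1$ such that $ES\subset\Gamma(C)$ and the following holds: if $\gamma,\gamma'\in\Gamma(C)$ and $\gamma+\gamma'=E\nu$ for an integer $\nu\le N$, then $\gamma,\gamma'\in ES$.
\end{ThmIntro}

For large $N$, it follows that every Betti number of $K[\Gamma(C)]$ is at least the corresponding one of $K[S]$ (Corollary \ref{Cor:Betti}).

Finally, the semigroup of a curve of degree $d$ obviously has at most $d$ minimal generators. For fixed $p$, this is the right order of growth.

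\begin{ThmIntro}
\label{Thm:C}
Let $d$ be a multiple of $p$ with $d/p\ge\max(p,5)$. There is a nonsingular plane curve of degree $d$ with one place at infinity whose semigroup has more than $d/(4p)$ minimal generators.
\end{ThmIntro}

We do not claim that the constant $1/(4p)$ is optimal, and we do not give a list of all the semigroups which occur.

The paper is organized as follows. Section \ref{Sec:basics} collects what we need about numerical semigroups and curves with one place at infinity. In Section \ref{Sec:constr} we carry out the construction above and compute its semigroup. Theorem \ref{Thm:A} is proved in Section \ref{Sec:main}. The last two sections contain the proofs of Theorems \ref{Thm:B} and \ref{Thm:C}.

\begin{NotIntro}
We denote by $\Omega$ an algebraic closure of $K((1/x))$. The degree in $x$ extends uniquely to $\Omega$ as the negative of a valuation. We write $\deg:\Omega\to\IQ\cup\{-\infty\}$ for a positive multiple of this extension; in each section we fix the multiple by specifying $\deg x$. The symbol $O(t)$ stands for an element of $\Omega$ with $\deg\le t$. For the usual degree of a polynomial we say \emph{total degree} or \emph{degree in $y$}. We set $\IN=\IZ_{\ge0}$ and $\IZ_+=\IZ_{>0}$.
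\end{NotIntro}

\section{Curves with one place at infinity}
\label{Sec:basics}

A \emph{numerical semigroup} is a submonoid $S\subset\IN$ with finite complement; see \cite{RG} for the basic theory. Its smallest positive element is the \emph{multiplicity} $\mult(S)$. The largest integer $F$ not in $S$ is the \emph{Frobenius number}, and $S$ is \emph{symmetric} if, for every $\nu\in\IZ$, exactly one of $\nu$ and $F-\nu$ belongs to $S$. We write $e(S)$ for the number of minimal generators. These are pairwise incongruent modulo $\mult(S)$, so $e(S)\le\mult(S)$.

\begin{Def}
Let $S$ be a numerical semigroup with minimal generators $g_1,\ldots,g_e$.
\begin{enumerate}
\item $S$ is a \emph{complete intersection} if the kernel of $K[X_1,\ldots,X_e]\to K[t]$, $X_i\mapsto t^{g_i}$, is generated by $e-1$ elements.
\item $S$ is \emph{free} if it has a sequence of generators $\delta_0,\ldots,\delta_h$ such that, with $d_i=\gcd(\delta_0,\ldots,\delta_i)$, one has $(d_{i-1}/d_i)\,\delta_i\in\langle\delta_0,\ldots,\delta_{i-1}\rangle$ for $1\le i\le h$.
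\end{enumerate}
\end{Def}

Free semigroups are complete intersections \cite{RG}, and a symmetric semigroup with $e(S)\le3$ is free \cite{He}. The kernel in (1) lies in the square of the maximal ideal $\mfm=\langle X_1,\ldots,X_e\rangle$, and $\mult(S)$ is the multiplicity of the monomial curve at the origin. Hence
\begin{equation}
\label{eq:mult}
\mult(S)\ge 2^{\,e(S)-1}\qquad\text{if $S$ is a complete intersection.}
\end{equation}

\begin{Lem}
\label{Lem:apery}
Let $S$ be symmetric with $\mult(S)\ge3$. Then $e(S)\le\mult(S)-1$, and every minimal generator of $S$ is smaller than $F$.
\end{Lem}

\begin{proof}
Put $\mu=\mult(S)$. The set $\mathrm{Ap}=\{\nu\in S\mid \nu-\mu\notin S\}$ has $\mu$ elements, and by symmetry it is stable under $\nu\mapsto F+\mu-\nu$. Since $\mu\ge3$, the element $F+\mu$ is a sum of two nonzero elements of $S$. So every minimal generator $g\ne\mu$ lies in $\mathrm{Ap}\setminus\{0,F+\mu\}$, which gives the first assertion. Moreover $F+\mu-g$ is a nonzero element of $\mathrm{Ap}$. It is therefore larger than $\mu$, and $\mu<g<F$.
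\end{proof}

Let $C$ have one place at infinity and type $(n,m)$. Since $x$ has a pole at that place, $A$ is integral over $K[x]$. So we may take $f$ monic of degree $n$ in $y$, and $1,y,\ldots,y^{n-1}$ is a basis of $A$ over $K[x]$. We use the semigroup theorem in the following form; see \cite{AM1}, \cite{Pi}, or \cite[Theorem 2.1]{GM}.

\begin{Thm}[Abhyankar--Moh]
\label{Thm:AM}
If $p\nmid\gcd(n,m)$, then $\Gamma(C)$ is free.
\end{Thm}

The next fact is well known and needs no assumption on $p$.

\begin{Lem}
\label{Lem:sym}
The semigroup $\Gamma(C)$ is symmetric. In particular, it is free if $\mult(\Gamma(C))\le4$.
\end{Lem}

\begin{proof}
Let $X=C\cup\{P\}$ be the projective curve obtained by adding a nonsingular point at infinity, and let $\pi$ be its arithmetic genus. By Riemann--Roch, $\Gamma(C)$ has $\pi$ gaps, and we may assume $\pi\ge1$. The dualizing sheaf of $X$ is invertible, and it is trivial on the plane curve $C$. So it is $\mathcal O_X((2\pi-2)P)$. Then $h^0((2\pi-2)P)=\pi=h^0((2\pi-1)P)$, so that $2\pi-1$ is a gap. Each of the $\pi$ pairs $\{\nu,2\pi-1-\nu\}\subset\IN$ thus contains a gap, hence exactly one. The last assertion follows from Lemma \ref{Lem:apery} and \cite{He}.
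\end{proof}

We will check the properties of our examples with the following two observations.

\begin{Lem}
\label{Lem:oneplace}
Let $f\in K[x,y]$ be monic of degree $n$ in $y$, and normalize $\deg x=n/p$. Suppose that $f$ has a root $y\in\Omega$ such that $K(x,y)$ contains an element of degree $1/p$. Then $\{f=0\}$ is irreducible, it has one place at infinity, and $\delta=p\deg$.
\end{Lem}

\begin{proof}
The extension $K((1/x))(y)$ of $K((1/x))$ has degree at most $n$ and ramification index at least $n$. So $f$ is irreducible over $K((1/x))$, and there is a single place above $x=\infty$, with $\delta(x)=n$. All other places have a center on the curve, because $f$ is monic.
\end{proof}

\begin{Lem}
\label{Lem:smooth}
Let $f\in K[x,y]$. For general $(\alpha,\beta)\in K^2$ and all but finitely many $\gamma\in K$, the curve $f=\alpha x+\beta y+\gamma$ is nonsingular.
\end{Lem}

\begin{proof}
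The fiber of $(f_x,f_y):\IA^2_K\to\IA^2_K$ over a general point $(\alpha,\beta)$ is finite or empty. It suffices to choose $\gamma$ different from the values of $f-\alpha x-\beta y$ on this fiber.
\end{proof}

\section{A coordinate whose weight is a gap}
\label{Sec:constr}

In this section we fix integers $2\le n'\le m'$ with $(n',m')\neq(2,2)$, and we construct curves of type $(pn',pm')$. Write
$$
l=\gcd(n',m'),\qquad n'=la,\qquad m'=lb .
$$
As in the theory of key polynomials \cite{ML} and in the re-embedding of plane branches \cite{GT}, we treat some auxiliary polynomials as new variables with their own weights.

Give the variables $x,y,v$ the weights $la$, $lb$, $lab-1$, and put
$$
S:=\langle\, la,\ lb,\ lab-1\,\rangle .
$$
For every $\nu\in\IZ$ there is a unique Laurent monomial
$$
M_\nu=x^iy^jv^k,\qquad i\in\IZ,\quad 0\le j<a,\quad 0\le k<l,
$$
of weight $\nu$: the class of $\nu$ modulo $l$ determines $k$, and then its class modulo $la$ determines $j$. Set
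$$
W:=l(lab-1),\qquad s:=M_1,\qquad \rho_1:=\frac{y^a}{x^b},\qquad \rho_2:=\frac{v^l}{M_W}.
$$
The monomial $M_W$ does not involve $v$. Its exponents are nonnegative, because $lab-1\ge(a-1)(b-1)$ lies in $\langle a,b\rangle$.

Trading first $v^l$ for $M_W$ and then $y^a$ for $x^b$ brings any Laurent monomial of weight $\nu$ to the form $M_\nu$. This has two consequences. First, a Laurent monomial of weight $\nu$ is the product of $s^\nu$ and of integral powers of $\rho_1$ and $\rho_2$. Second, $\nu\in S$ if and only if the exponent of $x$ in $M_\nu$ is nonnegative. Considering $(i,j,k)\mapsto(-1-i,a-1-j,l-1-k)$, we see that $S$ is symmetric, with Frobenius number
\begin{equation}
\label{eq:F}
F=W-n'-m'+1=n'm'-n'-m'-l+1 .
\end{equation}

\begin{Constr}
\label{Constr}
Let $c$ be an integer with $1\le c\le F$ such that $pc-1$ and $pc$ belong to $S$. Write $M_{pc}=s^{pc}\rho_1^{\omega}\rho_2^{\omega'}$ with $\omega,\omega'\in\IZ$. We now substitute
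$$
v:=y^a-x^b,\qquad w:=v^l-M_W,
$$
and we define
\begin{equation}
\label{eq:f}
f:=w^p-M_{pc}-\sum_{\nu\in S,\ \nu<pc}\theta_\nu M_\nu\ \in K[x,y].
\end{equation}
Here the $\theta_\nu\in K$ are arbitrary, subject only to $\theta_{pc-1}+\omega\ne0$.
\end{Constr}

For $t\in\IN$ we put
$$
I_t:=\{\,k\in\{0,\ldots,p-1\}\mid t-kc\in S\,\}.
$$

\begin{Prop}
\label{Prop:formula}
The curve $C=\{f=0\}$ has one place at infinity and type $(pn',pm')$, and
$$
\Gamma(C)=\{\,pt-j\mid t\in\IN,\ 0\le j<\# I_t\,\}.
$$
\end{Prop}

\begin{proof}
The polynomial $w$ is monic of degree $n'$ in $y$, and each $M_\nu$ has degree less than $n'$ in $y$. So $f$ is monic of degree $pn'$. Let $y\in\Omega$ be a root and normalize $\deg x=n'$.

We first compute the degrees of $y$, $v$ and $w$. For $\nu\in S$, the polynomial $M_\nu\in K[x,y]$ has weight at most $\nu+l-1$ with respect to the weights of $x$ and $y$. By \eqref{eq:F},
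\begin{equation}
\label{eq:ineq}
pc+l-1<pW<pn'm' .
\end{equation}
Hence the part of highest weight of $f\in K[x,y]$ is $(y^a-x^b)^{pl}$. If $\deg y$ were larger (resp.~smaller) than $m'$, then $y^{pn'}$ (resp.~$x^{pm'}$) would be the only monomial of $f$ of maximal degree. Therefore $\deg y=m'$.

Now \eqref{eq:f} and \eqref{eq:ineq} give $\deg w<W=\deg M_W$, so $\deg v^l=W$ and $\deg v=lab-1$. Thus the degree of a Laurent monomial in $x,y,v$ is its weight. Using \eqref{eq:f} again, we get $\deg w=c$.

Next, we have $\rho_1=1+v/x^b$, where $v/x^b$ has weight $-1$. We also have $\rho_2=1+w/M_W=1+O(-2)$, since $c-W\le 1-n'-m'$. It follows that
\begin{equation}
\label{eq:approx}
\text{every Laurent monomial of weight $\nu$ equals }\ s^\nu\,(1+O(-1)).
\end{equation}
In particular $\rho_1=1+s^{-1}+O(-2)$, and so $M_{pc}=s^{pc}(1+\omega s^{-1}+O(-2))$. Put $\varepsilon:=w/s^c-1$. Then
$$
\varepsilon^p=\frac{w^p}{s^{pc}}-1=(\omega+\theta_{pc-1})\,s^{-1}+O(-2).
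$$
Hence $\deg\varepsilon=-1/p$. By Lemma \ref{Lem:oneplace}, $C$ has one place at infinity and $\delta=p\deg$. So its type is $(pn',pm')$.

It remains to compute the semigroup. The polynomials $y^jv^kw^{k'}$ with $j<a$, $k<l$, $k'<p$ are monic in $y$, and each degree from $0$ to $pn'-1$ occurs once. So the elements $M_\nu w^k$, with $\nu\in S$ and $0\le k<p$, form a $K$-basis of $A$. In other words, $A=\bigoplus_{t\in\IN}V_t$, where $V_t$ has the basis $M_{t-kc}\,w^k$, $k\in I_t$. By \eqref{eq:approx},
$$
M_{t-kc}\,w^k=s^t\big((1+\varepsilon)^k+O(-1)\big).
$$
The square matrix with entries $\binom kj$, where $k\in I_t$ and $0\le j<\#I_t$, is invertible over $\IF_p$. Indeed, since $j<p$, column operations turn it into a Vandermonde matrix, and the elements of $I_t$ are distinct modulo $p$. Hence $V_t$ has a basis whose elements have the form
$$
s^t\big(\varepsilon^j+O(-\#I_t/p)\big),\qquad 0\le j<\#I_t .
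$$
Such an element has pole order $pt-j$. As $j<p$, these numbers are distinct for distinct pairs $(t,j)$. We have found a basis of $A$ with pairwise distinct pole orders, and so these are all the elements of $\Gamma(C)$.
\end{proof}

For the largest gap the formula becomes very explicit.

\begin{Cor}
\label{Cor:F}
Suppose that $(p-1)F>1$, so that we can take $c=F$, and put $r=pF-1$. Then $\Gamma(C)$ is the disjoint union of the sets $jr+pS_j$, $0\le j\le p-1$, where
$$
S_j=
\begin{cases}
S\cup\{F\} & \text{if } j=0,\\
(S\setminus\{0\})\cup\{F\} & \text{if } 1\le j\le p-2,\\
S\setminus\{0\} & \text{if } j=p-1 .
\end{cases}
$$
\end{Cor}

\begin{proof}
Since $pt-j=jr+p(t-jF)$, we have to show that $\#I_t>j$ if and only if $t-jF\in S_j$.

Suppose that $F\nmid t$. As $S\setminus\{0\}$ is stable under adding $F$, the set $I_t$ is an initial segment of $\{0,\ldots,p-1\}$. So $\#I_t>j$ if and only if $t-jF\in S$, as required.

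Suppose that $t=iF$. Then $I_t$ consists of the $k\le\min(i,p-1)$ with $k\ne i-1$. Its cardinality is $1$ for $i=0$, it is $i$ for $1\le i\le p-1$, it is $p-1$ for $i=p$, and it is $p$ for $i>p$. In the three cases of the statement, the inequality $\#I_t>j$ therefore means $i-j\ge0$, $i-j\ge1$ and $i-j\ge2$, respectively.
\end{proof}

\begin{Ex}
\label{Ex:small}
\begin{enumerate}
\item Let $p=2$ and $(n',m')=(3,4)$, so that $S=\langle3,4\rangle$ and $F=5$. We have $w=y^3+x^4+xy^2$, $M_{10}=x^2y$ and $\omega=-3$. The octic
$$
(y^3+x^4+xy^2)^2+x^2y+x=0
$$
is nonsingular, and its semigroup is $\langle6,8,10,15,17\rangle$. The five generators are the pole orders of $x$, $y$, $w$, $xw+y^2$ and $yw+x^3$.
\item Let $p=5$ and $(n',m')=(2,3)$, so that $F=1$ and $\omega=-2$. The nonsingular curve $(y^2-x^3-xy)^5=xy+1$ has semigroup $\langle5,9,13,17\rangle$.
\end{enumerate}
By \eqref{eq:mult}, neither semigroup is a complete intersection.
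\end{Ex}

\section{The main theorem}
\label{Sec:main}

We now prove Theorem \ref{Thm:A}. The implication (a) $\Rightarrow$ (b) was recalled in Section \ref{Sec:basics}. We begin with the easier of the two remaining implications.

\begin{Prop}
\label{Prop:easy}
If $(n,m)$ satisfies condition {\rm (c)} of Theorem \ref{Thm:A}, then every curve $C$ of type $(n,m)$ with one place at infinity has a free semigroup.
\end{Prop}

\begin{proof}
By Theorem \ref{Thm:AM} we may assume that $p$ divides $n$ and $m$. If $n\mid m$, then $\delta(y-\lambda x^{m/n})<m$ for some $\lambda\in K$, and $y-\lambda x^{m/n}$ is not constant on $C$ because $n>1$. Thus an automorphism of the plane lowers $m$, keeps $n$, and does not change $\Gamma(C)$. We call this a \emph{reduction}.

If $n=p$, repeated reductions lead to the situation of Theorem \ref{Thm:AM}. A reduction of the type $(2p,2p)$ leads either to that situation or, after exchanging the variables, to the case $n=p$.

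Let $p=2$. The case $n=4$ follows from Lemma \ref{Lem:sym}. After a reduction of the type $(6,6)$, the pole order of $y$ is odd or at most $4$. So Theorem \ref{Thm:AM} or Lemma \ref{Lem:sym} applies.

Let $p=3$. A reduction of $(6,12)$ or $(9,9)$ leads to $(6,9)$ or to a case already treated. So let $(n,m)=(6,9)$. Among the elements $v=y^2+\alpha(x)y+\beta(x)$ of $A$, which are all nonzero, choose one with $\delta(v)$ minimal. Then $\delta(v)\notin\langle6,9\rangle$, since otherwise we could lower $\delta(v)$ by subtracting a multiple of some $x^i$ or $x^iy$. If $\delta(v)=3$, we apply Lemma \ref{Lem:sym}. Otherwise $3\nmid\delta(v)$, and the elements of the basis $x^iy^jv^k$ ($j<2$, $k<3$) of $A$ have distinct pole orders. Then $\Gamma(C)=\langle6,9,\delta(v)\rangle$ is symmetric and has at most three minimal generators. Hence it is free.
\end{proof}

The next proposition completes the proof of Theorem \ref{Thm:A}.

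\begin{Prop}
\label{Prop:hard}
If $(n,m)$ does not satisfy condition {\rm (c)} of Theorem \ref{Thm:A}, then there is a nonsingular curve of type $(n,m)$ with one place at infinity whose semigroup is not a complete intersection.
\end{Prop}

\begin{proof}
Put $n'=n/p$ and $m'=m/p$. These are integers with $2\le n'\le m'$ and $(n',m')\ne(2,2)$, so we can use the notation of Section \ref{Sec:constr}.

We have $\mult(S)=n'$ if $n'<m'$, and $\mult(S)=n'-1$ if $n'=m'$. So $\mult(S)\geq 2$, with equality exactly when $n'=2$ or $(n',m')=(3,3)$. In that case $F$ is odd, and by \eqref{eq:F} we have $F=1$ exactly for $(n',m')\in\{(2,3),(2,4),(3,3)\}$. The failure of (c) therefore puts us in one of the following cases:
\begin{enumerate}
\item[(i)] $\mult(S)\ge3$;
\item[(ii)] $\mult(S)=2$, $F\ge3$ and $p\ge3$;
\item[(iii)] $\mult(S)=2$, $F=1$ and $p\ge5$.
\end{enumerate}
In case (i), Lemma \ref{Lem:apery} gives $F\ge5$. So $(p-1)F\ge4$ in all cases, and we apply Construction \ref{Constr} with $c=F$.

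Let us check that the curve can be chosen nonsingular. From \eqref{eq:F} and $l\le n'\le m'$ we get $m'\le F+3$, hence $m'\le pF-1$. So $1$, $x$ and $y$ are linear combinations of the $M_\nu$ with $\nu\in S$ and $\nu<pF$. (If $a=1$, use $y=v+x^b$.) Adding a general polynomial of total degree one to $f$ thus preserves the form \eqref{eq:f} and the condition on $\theta_{pF-1}$. We conclude by Lemma \ref{Lem:smooth}.

It remains to show that $\Gamma=\Gamma(C)$ is not a complete intersection.

\smallskip
\emph{Case} (i). Let $g_1,\ldots,g_e$ be the minimal generators of $S$. They are smaller than $F$ by Lemma \ref{Lem:apery}. By Corollary \ref{Cor:F}, $\Gamma$ contains $pS$, and the smallest element of $\Gamma\setminus pS$ is $pF$. Hence $pg_1,\ldots,pg_e$ and $pF$ are minimal generators of $\Gamma$. Let $X_1,\ldots,X_e$ and $Y$ be the corresponding variables, let $Z_1,\ldots,Z_h$ correspond to the other minimal generators, and let $J\subset\mfm^2$ be the ideal of relations.

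Since $g_i+F\in S$, the ideal $J$ contains homogeneous binomials
$$
X_iY-(\text{a monomial in }X_1,\ldots,X_e),\qquad 1\le i\le e .
$$
They are linearly independent modulo $\mfm^3$, which contains $\mfm J$. So they are part of a minimal homogeneous system of generators of $J$. They also belong to $\langle X_1,\ldots,X_e\rangle$. If $\Gamma$ were a complete intersection, this system would have $e+h$ elements, and $J+\langle X_1,\ldots,X_e\rangle$ would be generated by $e+h$ elements as well. But this ideal is $\mfm$-primary in a polynomial ring in $e+h+1$ variables. This contradicts Krull's height theorem.

\smallskip
\emph{Cases} (ii) \emph{and} (iii). Let $\nu\in S_j$ be a minimal generator of the semigroup $S\cup\{F\}=\langle 2,F\rangle$. We claim that $jr+p\nu$ is a minimal generator of $\Gamma$. Suppose that it is a sum of two nonzero elements $j_1r+p\nu_1$ and $j_2r+p\nu_2$. By Corollary \ref{Cor:F}, $\nu_1$ and $\nu_2$ are nonzero elements of $S\cup\{F\}$. If $j_1+j_2=j$, then $\nu=\nu_1+\nu_2$, which is excluded. Otherwise $j_1+j_2=j+p$, and $\nu=\nu_1+\nu_2+r>\max(2,F)$, which is also excluded. This proves the claim.

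In case (ii) we can take $\nu=2$ for all $j$, and $\nu=F$ for $j\le p-2$. So $e(\Gamma)\ge2p-1$, while $\mult(\Gamma)\le2p$. In case (iii) we can take $\nu=1$ for $j\le p-2$. So $e(\Gamma)\ge p-1$, while $\mult(\Gamma)\le p$. In both cases \eqref{eq:mult} fails.
\end{proof}

\begin{Rk}
In case (ii) the curve has $n=2p$ and $e(\Gamma)=n-1$. By Lemmas \ref{Lem:apery} and \ref{Lem:sym}, this is the largest value which symmetry allows.
\end{Rk}

\section{Prescribing relations by using Artin--Schreier covers}
\label{Sec:univ}

In this section we prove Theorem \ref{Thm:B}. The strategy is as follows. We write down a space curve which is very close, at infinity, to the monomial curve of $S$, and we observe that it is isomorphic to a plane curve. The pole orders of polynomials of bounded total degree in the coordinates can be read off from the monomial curve. Finally, we use the Galois group to show that no other function has a small pole order.

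Let $g_1,\ldots,g_e$ be the minimal generators of $S$, and let $g$ be the largest one. Write $g_i=p^{t_i}n_i$ with $p\nmid n_i$. The $n_i$ are pairwise distinct, since no minimal generator divides another. Let $q>g$ be a power of $p$, to be chosen later, and set
$$
q_i:=q/p^{t_i},\qquad
A:=K[x,y_1,\ldots,y_e]\big/\langle\, y_i^{q_i}-y_i-x^{n_i}\mid 1\le i\le e\,\rangle .
$$
We write $\y=(y_1,\ldots,y_e)$. The ring $A$ is free over $K[x]$, with basis the monomials $\y^\alpha$ such that $\alpha_i<q_i$ for all $i$. The group $G=\IF_{q_1}\times\cdots\times\IF_{q_e}$ acts on $A$ by the translations $\y\mapsto\y+\sigma$.

\begin{Lem}
\label{Lem:planar}
The ring $A$ is the coordinate ring of a nonsingular plane curve $C$ with one place at infinity.
\end{Lem}

\begin{proof}
Choose a solution $\y\in\Omega^e$. The extension $K((1/x))(\y)$ of $K((1/x))$ is Galois, and its group is a subgroup $H$ of $G$. Suppose that $H\ne G$. Then there is a nonzero $(\lambda_i)\in G$ such that $\sum_i\Tr_{\IF_{q_i}/\IF_p}(\lambda_i\sigma_i)=0$ for all $\sigma\in H$. The element
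$$
\zeta=\sum_{i=1}^e\ \sum_{t\ge 0,\ p^t<q_i}(\lambda_iy_i)^{p^t}
$$
is fixed by $H$, so it lies in $K((1/x))$. But $\zeta^p-\zeta=\sum_i\lambda_ix^{n_i}$ has a pole of order prime to $p$, which is impossible. Hence $H=G$, and $A\otimes_{K[x]}K((1/x))$ is a field. So $A$ is a domain with one place at infinity, and $\delta(x)=\#G$.

Choose $\theta_1,\ldots,\theta_e\in K$ such that $\sigma\mapsto\sum\theta_i\sigma_i$ is injective on $G$, and put $y=\sum\theta_iy_i$. The differences of the $\#G$ conjugates of $y$ are nonzero constants. So $y$ generates the fraction field of $A$ over $K(x)$, and its minimal polynomial $f$ satisfies $f_y(x,y)\in K^\times$. Thus $\{f=0\}$ is nonsingular, and the subring $K[x,y]$ of $A$ is integrally closed. It follows that $K[x,y]=A$.
\end{proof}

We normalize $\deg x=q$. Then $\deg y_i=g_i$, and $\delta=E\deg$ with $E=\#G/q$. The numbers $Eg_i=\delta(y_i)$ are integers and the $g_i$ are coprime. So $E$ is an integer, and $ES\subset\Gamma(C)$.

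Let $\T=(T_1,\ldots,T_e)$ and $s$ be variables. For a nonzero $P\in K[\T]$ we write
\begin{equation}
\label{eq:expand}
P(T_1+s^{g_1},\ldots,T_e+s^{g_e})=\sum_{\nu\in S}P_\nu(\T)\,s^\nu ,
\end{equation}
and we let $\lambda(P)\in S$ be the largest $\nu$ with $P_\nu\neq0$. This number does not depend on $q$.

\begin{Lem}
\label{Lem:finite}
There is an integer $D\geq 1$, depending only on $K$, $S$ and $N$, such that every $P$ with $\lambda(P)\le N$ has total degree at most $D$.
\end{Lem}

\begin{proof}
Let $s_1,\ldots,s_e$ be variables. The Jacobian determinant of the $e$ power sums $\sum_js_j^{n_i}$ is $n_1\cdots n_e\det(s_j^{n_i-1})$. It is nonzero, because the $n_i$ are distinct and prime to $p$. So these power sums are algebraically independent, and so are their powers $\sum_js_j^{g_i}$. Hence the linear map
$$
P\longmapsto P\Big(\sum_js_j^{g_1},\ldots,\sum_js_j^{g_e}\Big)
$$
is injective. If $\lambda(P)\le N$, the image of $P$ has degree at most $N$ in each $s_j$. Therefore these polynomials $P$ span a vector space of finite dimension.
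\end{proof}

We now put $B:=\max(N,2Dg)$, and we choose $q>2Bg^2$.

\begin{Lem}
\label{Lem:bounded}
If $P\in K[\T]$ is nonzero of total degree at most $B$, then
$$
\lambda(P)\le\deg P(\y)<\lambda(P)+\tfrac12 .
$$
\end{Lem}

\begin{proof}
In \eqref{eq:expand} we substitute $s=x^{1/q}$ and $T_i=\tau_i:=y_i-s^{g_i}$. This gives $P(\y)=\sum_\nu P_\nu(\tau)s^\nu$. We have $\tau_i^{q_i}=y_i^{q_i}-x^{n_i}=y_i$, hence $\tau_i^q=y_i^{p^{t_i}}$.

Suppose that $P_\nu\ne0$. Then $P_\nu(\tau)^q$ is a nonzero polynomial in $\y$, in which the exponent of $y_i$ is at most $Bp^{t_i}<q_i$. So it is a nonzero element of $A$, and its degree lies between $0$ and $Bg^2$. Thus $0\le\deg P_\nu(\tau)<\frac12$. Since $\deg s=1$, the term with $\nu=\lambda(P)$ dominates all the others.
\end{proof}

\begin{Prop}
\label{Prop:small}
Every $h\in A$ with $\deg h\le N$ is a polynomial in $\y$ alone, of total degree at most $D$.
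\end{Prop}

\begin{proof}
Let $V=\{h\in A\mid\deg h\le N\}$, and let $U\subset A$ be the space of polynomials in $\y$ of total degree at most $D$. We write all elements of $A$ in the basis $x^i\y^\alpha$ with $\alpha_j<q_j$. Let $\partial_\beta$ be the Hasse derivative, $\partial_\beta(x^i\y^\alpha)=\binom\alpha\beta x^i\y^{\alpha-\beta}$.

Since there is only one place at infinity, $V$ is stable under $G$. We have
$$
h(x,\y+\sigma)=\sum_{\beta_j<q_j}\sigma^\beta\,\partial_\beta h ,
$$
and the functions $\sigma\mapsto\sigma^\beta$ on $G$ which occur here are linearly independent. Hence $V$ is stable under all the $\partial_\beta$.

Suppose that $V\not\subset U$, and choose $h\in V\setminus U$ of least total degree in $\y$. Then $\partial_\beta h\in U$ for all $\beta\ne0$. Let $x^i\y^\alpha$ be a monomial of $h$ with $\alpha\ne0$. Since $x^i$ occurs in $\partial_\alpha h$, we have $i=0$.

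If $\y^\alpha$ is not of the form $y_j^{p^t}$, Lucas' theorem provides a $\beta\notin\{0,\alpha\}$ with $\binom\alpha\beta\ne0$ in $K$. Then $\y^{\alpha-\beta}$ occurs in $\partial_\beta h$, and $\y^\beta$ occurs in $\partial_{\alpha-\beta}h$. So $\y^\alpha$ has total degree at most $2D$.

Consequently $h=Q+L$, where $Q\in K[\y]$ has total degree at most $2D$, and $L$ is a linear combination of monomials $x^i$ ($i\ge1$) and $y_j^{p^t}$ ($p^t<q_j$). The degrees of these monomials are $iq$ and $n_jp^{t_j+t}$, with $p^{t_j+t}<q$. They are pairwise distinct. Therefore each monomial of $L$ has degree at most
$$
\deg L\le\max(N,2Dg)=B<q .
$$
So no $x^i$ occurs in $L$, and $p^t\le B$ for each $y_j^{p^t}$ which occurs. Thus $h=P(\y)$ with $P$ of total degree at most $B$. Lemma \ref{Lem:bounded} gives $\lambda(P)\le N$, and Lemma \ref{Lem:finite} gives $h\in U$. This is a contradiction.
\end{proof}

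\begin{proof}[Proof of Theorem \ref{Thm:B}]
We take the curve $C$ of Lemma \ref{Lem:planar}; we have seen that $ES\subset\Gamma(C)$. Let $\gamma+\gamma'=E\nu$ with $\nu\le N$. By Proposition \ref{Prop:small} and Lemma \ref{Lem:bounded}, both $\gamma/E$ and $\gamma'/E$ lie in $S+[0,\frac12)$. Their sum is an integer, so both lie in $S$.
\end{proof}

Let $\beta_i(S)$ denote the $i$-th Betti number of $K[S]$ over the polynomial ring on the minimal generators of $S$.

\begin{Cor}
\label{Cor:Betti}
For every numerical semigroup $S$ there is a nonsingular plane curve $C$ with one place at infinity such that $e(\Gamma(C))\ge e(S)$ and $\beta_i(\Gamma(C))\ge\beta_i(S)$ for all $i$.
\end{Cor}

\begin{proof}
The $i$-th Betti number of $K[S]$ in degree $\nu$ is $\dim\widetilde H_{i-1}(\Delta_\nu;K)$, where the faces of $\Delta_\nu$ are the sets of minimal generators whose sum lies in $\nu-S$, see \cite{BH}. Apply Theorem \ref{Thm:B} with $N$ larger than the $g_i$ and than the degrees of all minimal syzygies of $K[S]$. For $\nu\le N$, the decompositions of $E\nu$ in $\Gamma(C)$ are exactly those of $\nu$ in $S$, multiplied by $E$. So the $Eg_i$ are minimal generators of $\Gamma(C)$, and the complex of $\Gamma(C)$ in degree $E\nu$ is isomorphic to $\Delta_\nu$.
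\end{proof}

\begin{Rk}
\label{Rk:Ree}
The second half of the proof of Lemma \ref{Lem:planar} applies to every connected \'etale cover of the affine line whose Galois group is an elementary abelian $p$-group. The affine Ree curves are such covers. For the one over $\IF_{27}$, Eid and Duursma \cite{ED} determined the Weierstrass semigroup by computer. It has multiplicity $729$ and far more generators than \eqref{eq:mult} allows. So their computation implicitly contains a plane curve with one place at infinity whose semigroup is not a complete intersection. None of our proofs uses it.
\end{Rk}

\section{Semigroups with many generators}
\label{Sec:many}

Finally, we prove Theorem \ref{Thm:C}. We again give a gap as weight to an additional coordinate $w$, but this time we prescribe many terms of its expansion. Each Pad\'e approximant of this expansion then yields a new generator. The mechanism resembles Delorme's computation of the values of differentials on a generic plane branch \cite{De}.

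Write $d=p(a+1)$, so that $a\ge4$ and $a+1\ge p$. Give $x$ and $y$ the weights $a$ and $a+1$, and put $S=\langle a,a+1\rangle$. For $0\le\beta<a$ we have
\begin{equation}
\label{eq:member}
\alpha a+\beta\in S\iff\beta\le\alpha .
\end{equation}
In this section $M_\nu$ is the Laurent monomial $x^iy^j$ of weight $\nu$ with $0\le j<a$. It is a polynomial if and only if $\nu\in S$. Set
$$
\kappa:=\lceil a/2\rceil,\qquad k_0:=\lfloor a/4\rfloor-1,\qquad L:=2k_0+1,\qquad r:=p(\kappa a-L)-1 .
$$
Then
\begin{equation}
\label{eq:param}
2L+2\le a,\qquad k_0<\kappa,\qquad \kappa+2k_0<a,\qquad r\ge a^2-a+1 .
\end{equation}
In particular, every integer $\ge r$ lies in $S$.

\begin{Constr}
\label{Constr2}
Choose $\varphi_1,\ldots,\varphi_L\in\IF_p$ such that the Hankel matrices
$$
(\varphi_{i+j+1})_{0\le i,j\le k},\qquad 0\le k\le k_0,
$$
are invertible. This can be done inductively, since the $k$-th determinant is an affine function of $\varphi_{2k+1}$ whose slope is the previous determinant. Put $w:=y^a-x^{a+1}$ and
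$$
f:=w^p-\sum_{i=1}^L\varphi_i\,M_{p(\kappa a-i)}-M_r-\ell .
$$
Here $\ell\in K[x,y]$ has total degree at most one, and it is chosen by Lemma \ref{Lem:smooth} so that $C=\{f=0\}$ is nonsingular.
\end{Constr}

The polynomial $f$ is monic of degree $pa$ in $y$. Let $y\in\Omega$ be a root, normalize $\deg x=a$, and put
$$
s:=\frac yx,\qquad \varphi:=\sum_{i=1}^L\varphi_is^{-i},\qquad
z:=w-\sum_{i=1}^L\varphi_iM_{\kappa a-i},\qquad \gamma:=\frac rp=\kappa a-L-\frac1p .
$$

\begin{Lem}
\label{Lem:expansion}
The curve $C$ has degree $d$ and one place at infinity, and $\delta=p\deg$. Moreover $\deg z=\gamma$, and $w=x^\kappa(\varphi+\eta)$ with $\deg\eta<-L$.
\end{Lem}

\begin{proof}
The part of highest weight of $f$ is $w^p$. As in Proposition \ref{Prop:formula}, this gives $\deg y=a+1$. So $\deg M_\nu=\nu$, and $\deg w=\kappa a-1$ because $\varphi_1\neq0$. Hence $y^a/x^{a+1}=1+O(-\Delta)$, where
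$$
\Delta=a(a+1-\kappa)+1>\frac{a(a+1)}2\ge\frac{pa}2>pL .
$$
The ratio of two Laurent monomials in $x,y$ of the same weight is therefore $1+O(-\Delta)$. Since $\varphi_i^p=\varphi_i$, we have
$$
z^p=\sum_{i=1}^L\varphi_i\big(M_{p(\kappa a-i)}-M_{\kappa a-i}^{\,p}\big)+M_r+\ell .
$$
The sum has degree at most $p(\kappa a-1)-\Delta<r$, and $\deg\ell\le a+1<r$. Thus $\deg z=\gamma$. As $\deg s=1$, Lemma \ref{Lem:oneplace} applies, and the type of $C$ is $(pa,d)$. The formula for $w$ follows from $M_{\kappa a-i}=x^\kappa s^{-i}(1+O(-\Delta))$.
\end{proof}

Put $\Lambda:=(\kappa+k_0)a$.

\begin{Lem}
\label{Lem:linear}
Every $P\in A$ with $\deg P<\Lambda$ has the form $U_0+U_1w$, where $U_0\in K[x,y]$ has degree less than $a$ in $y$, and $U_1\in K[x,y]$ has total degree at most $k_0$.
\end{Lem}

\begin{proof}
For $P\neq0$, write $P=\sum_{j\le k}U_jw^j$, where $k<p$, $U_k\ne0$, and the $U_j\in K[x,y]$ have degree less than $a$ in $y$. Since $z\in K[x,x^{-1}][y]$ is monic of degree $a$ in $y$, we can also write $P=\sum_{j\le k}P_jz^j$, with $P_j\in K[x,x^{-1}][y]$ of degree less than $a$ in $y$. Each $U_j$ and each $P_j$ is a linear combination of the $M_\nu$, so its degree in $\Omega$ is its weight. The nonzero terms $P_jz^j$ thus have degrees which are distinct modulo $\IZ$. Hence $\deg P\ge\deg P_k+k\gamma$.

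Now $P_k-U_k$ is the quotient of $U_k(w^k-z^k)$ in the Euclidean division by $z^k$. The leading monomial $y^{ka}$ of $z^k$ has maximal weight in $z^k$, and $w^k-z^k$ has smaller weight. So this quotient has smaller weight than $U_k$. We obtain
$$
\deg P\ge\deg U_k+k\gamma .
$$
By \eqref{eq:param}, $2\gamma>2\kappa a-a\ge\Lambda$, so $k\le1$. If $k=1$, then $\deg U_1<\Lambda-\gamma<(k_0+1)a$. So $U_1$ has total degree at most $k_0$.
\end{proof}

\begin{Prop}
\label{Prop:initial}
The degrees less than $\Lambda$ of the nonzero elements of $A$ are the elements of $S$ less than $\Lambda$, together with the elements of
$$
\Theta:=\{\,(\kappa+k)a-i\mid 0\le k\le k_0,\ 1\le i\le k+1\,\}.
$$
The set $\Theta$ is disjoint from $S$.
\end{Prop}

\begin{proof}
We have $(\kappa+k)a-i=(\kappa+k-1)a+(a-i)$, and $a-i>\kappa+k-1$ by \eqref{eq:param}. So these numbers are pairwise distinct, and by \eqref{eq:member} none of them lies in $S$.

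Fix $k\le k_0$. For $u=\sum_{j\le k}u_js^j\in K[s]$ and $1\le i\le k+1$, the coefficient of $s^{-i}$ in $u\varphi$ is $\sum_ju_j\varphi_{i+j}$. By the choice of the $\varphi_i$, the space of such $u$ has a basis $u_{k,1},\ldots,u_{k,k+1}$ with
$$
u_{k,i}\,\varphi=u^*_{k,i}+s^{-i}+O(-k-2),
$$
where $u^*_{k,i}\in K[s]$ has degree less than $k$. Since $s=y/x$, the element
$$
P_{k,i}:=x^ku_{k,i}\,w-x^{\kappa+k}u^*_{k,i}
=x^{\kappa+k}\big(s^{-i}+O(-k-2)+u_{k,i}\,\eta\big)
$$
belongs to $A$. As $\deg(u_{k,i}\eta)<k-L\le-k-1$, its degree is $(\kappa+k)a-i$.

The $x^ku_{k,i}$ form a basis of the forms of total degree $k$ in $x,y$. So the $P_{k,i}$, together with the $M_\nu$ for $\nu\in S$, span the space of all elements $U_0+U_1w$ as in Lemma \ref{Lem:linear}. Their degrees are pairwise distinct, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:C}]
We take the curve of Construction \ref{Constr2}. For $0\le k\le k_0$, put $\nu_k=(\kappa+k)a-k-1\in\Theta$. We claim that $p\nu_k$ is a minimal generator of $\Gamma(C)$.

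Otherwise, by Proposition \ref{Prop:initial}, $\nu_k$ is a sum of two nonzero elements of $S\cup\Theta$. They are not both in $S$, because $\nu_k\notin S$. They are not both in $\Theta$, because $2\min\Theta=2(\kappa a-1)\ge\Lambda$. So there are $k'$ and $i'$, with $0\le k'\le k_0$ and $1\le i'\le k'+1$, such that
$$
\nu_k-\big((\kappa+k')a-i'\big)=(k-k')a-(k+1-i')
$$
is a nonzero element of $S$. Its positivity forces $k'<k$, and hence $1\le k+1-i'\le k$. In the division of this element by $a$, the quotient is less than $k$ and the remainder is at least $a-k>k$. This contradicts \eqref{eq:member} and proves the claim.

Since $\min\Theta>a+1$, the numbers $pa$ and $p(a+1)$ are minimal generators too. Therefore
$$
e(\Gamma(C))\ \ge\ k_0+3\ =\ \lfloor a/4\rfloor+2\ >\ \frac{a+1}4\ =\ \frac d{4p},
$$
as asserted.
\end{proof}

\begin{Rk}
The $\nu_k$ form an arithmetic progression. So the ideal of relations of $\Gamma(C)$ contains the $\binom{k_0}2$ linearly independent quadrics of a rational normal curve, and these are part of a minimal system of generators. For fixed $p$, the number of minimal relations of these semigroups thus grows at least quadratically with $d$.
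\end{Rk}

\end{document}
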